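# The symmetric decomposition of the type B derangement polynomial: cycle weights, arbitrary triangulations and antiprisms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Athanasiadis and Savvidou wrote the type B derangement polynomial as a sum of two γ-positive polynomials, one of which is a local $h$-polynomial. Brändén and Solus showed that the two parts are real-rooted and interlace. We extend these results in two directions, for any number $r\ge2$ of colors. With a weight $q>0$ on cycles, the interlacing decomposition persists for all $n$ if and only if $q\le r/(r-1)$. The formula, the decomposition and its geometric meaning also extend from the simplex to every triangulation of the simplex. The method gives a general principle which derives real-rootedness of local $h$-polynomials from that of $h$-polynomials. It also proves the conjecture of Athanasiadis, Brunink and Juhnke-Kubitzke on antiprism triangulations.

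## 1. Introduction

Let $\mathcal N$ be the set of real-rooted polynomials with nonnegative coefficients, including $0$. For nonzero $g,f\in\mathcal N$ with roots $\alpha_1\ge\alpha_2\ge\cdots$ and $\beta_1\ge\beta_2\ge\cdots$, respectively, write $g\preceq f$ if $\beta_1\ge\alpha_1\ge\beta_2\ge\alpha_2\ge\cdots$. By convention, $0\preceq f\preceq0$ for $f\in\mathcal N$. A sequence $(f_j)$ in $\mathcal N$ is *interlacing* if $f_i\preceq f_j$ for all $i\le j$.

For $\deg f\le n$ put $I_nf=x^nf(1/x)$. There is a unique decomposition $f=f^++f^-$ with $I_nf^+=f^+$ and $I_{n+1}f^-=f^-$. We say that $f$ has an **interlacing decomposition** with respect to $n$ if $f^\pm\in\mathcal N$ and $f^+\preceq f^-$. In that case $f$ is real-rooted and both parts are γ-positive, hence unimodal.

For an $(n-1)$-dimensional simplicial complex $\Delta$, let
$$h(\Delta)=\sum_{G\in\Delta}x^{|G|}(1-x)^{n-|G|}=\sum_jh_j(\Delta)x^j.$$
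If $\Delta$ is a ball, $h^\circ(\Delta)$ is the same sum over interior faces, and $h^\circ(\Delta)=I_nh(\Delta)$. Let $\sigma_n=2^V$ be the simplex on an $n$-set $V$. A geometric triangulation $\Gamma$ of $\sigma_n$, with restrictions $\Gamma_F$ to the faces $F\subseteq V$, has local $h$-polynomial
$$\ell_V(\Gamma)=\sum_{F\subseteq V}(-1)^{n-|F|}h(\Gamma_F).$$
Stanley [St] proved that it has nonnegative coefficients and is fixed by $I_n$. We write $\mathrm{sd}$ for barycentric subdivision and $\mathrm{esd}_r$ for $r$-fold edgewise subdivision.

### 1.1. Previous results

Let $A_n$, $d_n$ and $d_n^B$ be the Eulerian, derangement and type B derangement polynomials. The main theorem of Athanasiadis and Savvidou [AS] is
$$d_n^B=\sum_{m=0}^n\binom nm g_m\,d_{n-m},\qquad g_m=\sum\binom{m}{m_1,\dots,m_k}x^{\lfloor (k+1)/2\rfloor}A_{m_1}\cdots A_{m_k}.\tag{1}$$
The second sum is over the compositions of $m$, and $g_0=1$. They showed that the terms with $k$ even sum to $(d_n^B)^+$ and that both parts of $d_n^B$ are γ-positive. They also showed that $(d_n^B)^+=\ell_V(K(\sigma_n))$, where $K(\Gamma)$ is the barycentric subdivision of the cubical barycentric subdivision of $\Gamma$.

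The strongest later results known to me are as follows.

* **Colors.** Athanasiadis [A1] extended γ-positivity and the geometric interpretation to $r$ colors. Brändén and Solus [BS] proved that the $r$-colored derangement polynomials have interlacing decompositions; see also [GS].
* **Cycles.** With a weight $q$ on cycles, the results of Ma, Ma, Yeh and Yeh [MMYY] give nonnegative unimodal parts for $0<q\le1$.
* **Arbitrary triangulations.** Athanasiadis [A4] proved that $\ell_V(\mathrm{sd}\,\Gamma)$ is real-rooted for every $\Gamma$, as is $\ell_V(\mathrm{esd}_r\Gamma)$ for $r\ge n$.
* **Transformations.** Real-rootedness theorems for the derangement and Eulerian transformations were proved in [BS] and [A3], and extended to totally nonnegative matrices in [BV]. Analogues for uniform triangulations were conjectured in [A3, §7].
* **Antiprisms.** The antiprism triangulation of a simplex has a real-rooted $h$-polynomial [ABJ]. The same was conjectured for every complex with nonnegative $h$-vector [ABJ, Conjecture 1.1]. The associated interlacing problem was raised again in July 2026 [LM, Remark 5.8].

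The recent preprint [Ma] concerns linear combinations of Eulerian-type polynomials. I have not been able to compare it in detail with Section 4.

### 1.2. New results

An *$r$-colored derangement* is a permutation $w\in\mathfrak S_n$ together with a coloring $[n]\to\{0,\dots,r-1\}$ in which no fixed point has color $0$. Summing over these, put
$$d_{n,r}(x,q)=\sum x^{\#\{i:\,w(i)\ge i\}}\,q^{\mathrm{cyc}(w)},$$
where $\mathrm{cyc}$ counts cycles. Write $d_n(x,q)=d_{n,1}(x,q)$. Separating the fixed points gives
$$d_{n,r}(x,q)=\sum_k\binom nk\big((r-1)qx\big)^k\,r^{n-k}\,d_{n-k}(x,q).\tag{2}$$
The same count shows that $d_{n,2}(x,q)$ enumerates type B derangements by type B excedances and cycles. In particular, $d_{n,2}(x,1)=d_n^B$.

**Theorem A.** *Let $r\ge2$ and $q>0$. The following are equivalent.*

1. *$q\le r/(r-1)$.*
2. *For every $n$, $d_{n,r}(x,q)$ has an interlacing decomposition with respect to $n$.*
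3. *For every $n$, both parts $d_{n,r}(x,q)^\pm$ have nonnegative coefficients.*

*In type B, the exact range is therefore $0<q\le2$.*

Next we replace the simplex by any triangulation $\Gamma$ of it. For a complex $\Delta$ of dimension $m-1$, and with $0^0=1$, define
$$E_r(\Delta)=(1-x)^{m+1}\sum_{k\ge0}\sum_{G\in\Delta}(rk)^{|G|}x^k,\qquad D_r(\Gamma)=\sum_{F\subseteq V}(-1)^{n-|F|}E_r(\Gamma_F).$$
For $\Delta=\sigma_m$ we have $\sum_G(rk)^{|G|}=(rk+1)^m$. So $E_r(\sigma_m)$ is the $r$-colored Eulerian polynomial, and $D_r(\sigma_n)=d_{n,r}(x,1)$. For $G\in\Gamma$ put
$$d(\Gamma,G)=\sum_{F\subseteq V:\ G\in\Gamma_F}(-1)^{n-|F|}\,h\big(\mathrm{sd}(\mathrm{link}_{\Gamma_F}G)\big).$$
This equals $d_{n-|G|}$ when $\Gamma=\sigma_n$.

**Theorem B.** *Let $\Gamma$ be any triangulation of $\sigma_n$, and let $r\ge2$.*

1. *$D_r(\Gamma)$ has an interlacing decomposition with respect to $n$.*
2. *$D_r(\Gamma)^+=\ell_V(\mathrm{esd}_r\,\mathrm{sd}\,\Gamma)$. For $r=2$ this also equals $\ell_V(K(\Gamma))$.*
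3. *$D_2(\Gamma)=\sum_{G\in\Gamma}g_{|G|}\,d(\Gamma,G)$. The terms with $k$ even in (1) sum to $D_2(\Gamma)^+$.*

The case $\Gamma=\sigma_n$, $r=2$ contains formula (1), the γ-positivity and the geometric interpretation in [AS].

A triangulation $\Delta^{\mathcal F}$ of $\Delta$ is *uniform* if the $f$-vector of its restriction to a face depends only on the dimension of that face. The symbol $\mathcal F$ records these $f$-vectors. By [A2], there are polynomials $p_{n,j}$, depending only on $\mathcal F$, such that
$$h(\Delta^{\mathcal F})=\sum_{j=0}^nh_j(\Delta)\,p_{n,j}\qquad\text{whenever }\dim\Delta=n-1.\tag{3}$$
Following [A3], define linear maps by $\mathcal H^\circ(x^m)=h^\circ(\sigma_m^{\mathcal F})$ and $\mathcal L(x^m)=\ell(\sigma_m^{\mathcal F})$. Let $\mathcal P_n$ be the cone spanned by the polynomials $x^{n-k}(1+x)^k$, $0\le k\le n$.

**Theorem C.** *Fix $\mathcal F$ and $n$, and let $\Gamma$ be any triangulation of $\sigma_n$.*

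1. *If all nonnegative linear combinations of $p_{n,0},\dots,p_{n,n}$ are real-rooted, then $\ell_V(\Gamma^{\mathcal F})$ is real-rooted.*
2. *Suppose $(p_{n,0},\dots,p_{n,n})$ is interlacing. Then $h(\sigma_n^{\mathcal F})\preceq\ell_V(\Gamma^{\mathcal F})$. For every $f\in\mathcal P_n$,*
$$\mathcal H^\circ((1+x)^n)\preceq\mathcal H^\circ(f)\preceq\mathcal H^\circ(x^n),\qquad \mathcal L((1+x)^n)\preceq\mathcal L(f)\preceq\mathcal L(x^n),$$
*and $\mathcal H^\circ(f)$ and $I_n\mathcal L(f)$ have interlacing decompositions with respect to $n$.*

The hypothesis of part 2 follows from the strong interlacing property of [A2, AT]; see Lemma 4. Thus Theorem C contains both main theorems of [A4]. It also gives the extension of [A3, Theorem 1.1] to $\mathcal H^\circ$ and $\mathcal L$, sought in [A3, §7], for every $\mathcal F$ with that property.

Finally, let $\mathrm{sd}_{\mathcal A}$ denote the antiprism triangulation, recalled in Section 6.

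**Theorem D.** *For the antiprism triangulation, $(p_{n,0},\dots,p_{n,n})$ is interlacing for every $n$. Hence $h(\mathrm{sd}_{\mathcal A}\Delta)$ is real-rooted for every $\Delta$ with nonnegative $h$-vector, and $\ell_V(\mathrm{sd}_{\mathcal A}\Gamma)$ is real-rooted for every triangulation $\Gamma$ of a simplex.*

All four proofs use the same observation. In the usual convexity arguments for interlacing, the coefficients need not be constants. They may be rational functions that are bounded and nonnegative on the negative axis.

## 2. Interlacing with rational coefficients

A real rational function $R$ is a *Pick function* if $\operatorname{Im}R\ge0$ on the upper half-plane. Equivalently,
$$R=ux+v+\sum_i\frac{\rho_i}{\xi_i-x},\qquad u,\rho_i\ge0,\quad v,\xi_i\in\mathbb R.\tag{4}$$
Such an $R$ is nondecreasing on every real interval without poles. If $R\neq0$, then $-1/R$ is also Pick, so the zeros of $R$ are real and simple. For nonzero $g,f\in\mathcal N$, it is classical that $g\preceq f$ if and only if $f/g$ is Pick.

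We use the following standard facts about $\mathcal N$; see [Br, §7.8] and [A3, §2].

* **(F1)** For $g\ne0$, the sets $\{f:g\preceq f\}$ and $\{f:f\preceq g\}$ are convex cones. Hence, if $g_i\preceq f_j$ for all $i,j$ and neither sum is zero, then $\sum g_i\preceq\sum f_j$. The relation $\preceq$ is preserved by limits of bounded degree.
* **(F2)** $g\preceq f$ if and only if $f\preceq xg$. If both degrees are at most $n$, this implies $I_nf\preceq I_ng$.
* **(F3)** If $f_0\preceq f_1\preceq\dots\preceq f_m$ are nonzero and $f_0\preceq f_m$, then the sequence is interlacing [W, Proposition 3.3].
* **(F4)** If $(f_0,\dots,f_m)$ is an interlacing sequence of nonzero polynomials, then so is $\big(x\sum_{i<k}f_i+\sum_{i\ge k}f_i\big)_{0\le k\le m+1}$.

Call a real rational function a **weight** if it is bounded and nonnegative on $(-\infty,0)$. The basic examples are
$$\lambda=\frac{-x}{1-x},\qquad\mu=\frac1{1-x},\qquad\lambda+\mu=1.$$

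**Lemma 1.** *Let $0\ne g\in\mathcal N$. Let $f_j$ be real polynomials such that each $f_j/g$ is Pick, and let $\pi_j$ be weights. If $f=\sum_j\pi_jf_j$ is a polynomial, then $f/g$ is Pick and $f$ is real-rooted.*

*Proof.* A weight has finite nonnegative values on $(-\infty,0]$ and at $\infty$. Every pole $\xi$ of $f/g$ is a root of $g$, so $\xi\le0$. The limits
$$\lim_{x\to\xi}\frac{(\xi-x)f}{g}=\sum_j\pi_j(\xi)\lim_{x\to\xi}\frac{(\xi-x)f_j}{g},\qquad \lim_{x\to\infty}\frac f{xg}=\sum_j\pi_j(\infty)\lim_{x\to\infty}\frac{f_j}{xg}$$
are finite and nonnegative. So $f/g$ has the form (4). If $f\neq0$, a nonreal root of $f$ would be a nonreal zero of $f/g$, which is impossible. ∎

In particular, suppose that $f=\sum\pi_jf_j$ is a polynomial with nonnegative coefficients. If $g\preceq f_j$ for all $j$, then $g\preceq f$. If $f_j\preceq g$ for all $j$, then $f\preceq g$, by the lemma applied to the $-f_j$.

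The symmetric decomposition is itself a weighted combination:
$$f^+=\lambda\,I_nf+\mu f,\qquad f^-=\lambda\,(f-I_nf).\tag{5}$$
The next lemma is essentially [BS, Theorem 2.7]. We include a proof because we do not assume that $f^\pm$ have nonnegative coefficients.

**Lemma 2.** *If $f\in\mathcal N$, $\deg f\le n$ and $I_nf\preceq f$, then $f$ has an interlacing decomposition with respect to $n$.*

*Proof.* Assume $f\ne0$ and put $g=I_nf$. The functions $f/g$, $-g/f$ and $\pm1$ are Pick. By (5) and Lemma 1, so are $f^+/g$, $-f^+/f$ and $f^-/f$, and $f^\pm$ are real-rooted.

The Pick functions $f/g$ and $xg/f$ are nondecreasing on $(0,\infty)$ and equal $1$ at $x=1$. Therefore
$$f^-=\frac{x(f-g)}{x-1}\qquad\text{and}\qquad f^+=\frac{xg-f}{x-1}$$
are nonnegative on $(0,\infty)$. A positive root of a nonzero $f^\pm$ would thus be a multiple zero of a nonzero Pick function. So there is no such root, and $f^\pm\in\mathcal N$.

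If $f^+\ne0$, then $f/f^+$ and $-g/f^+$ are Pick. Lemma 1 now shows that $f^-/f^+$ is Pick. ∎

## 3. A transfer theorem

Let $\ell_0=1,\ell_1,\ell_2,\dots$ be a finite or infinite sequence of polynomials with nonnegative coefficients and $I_m\ell_m=\ell_m$. Let $b$ be a new variable, and define an $\mathbb R(x)$-linear functional by $\Phi(b^m)=\ell_m$. Put
$$a=b+1,\qquad c=b+x,\qquad p_{n,j}=\Phi(a^{n-j}c^j).$$
We call $(p_{n,0},\dots,p_{n,n})$ *row $n$* of $\Phi$. Section 5 shows that this notation agrees with (3).

Let $S=\{\alpha+\beta x:0\le\alpha,\beta\le1\}$, with the partial order
$$\alpha+\beta x\ \trianglelefteq\ \alpha'+\beta'x\iff\alpha\ge\alpha'\ \text{ and }\ \beta\le\beta'.$$
Thus $z\trianglelefteq z'$ means that $z\ge z'$ on the negative axis. The least element is $1$ and the greatest is $x$. For $\mathbf z\in S^n$ put
$$P(\mathbf z)=\Phi\big((b+z_1)\cdots(b+z_n)\big).$$
Expanding the product shows that $P(\mathbf z)$ has nonnegative coefficients and is nonzero if all $z_i\neq0$. It also shows that
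$$I_nP(z_1,\dots,z_n)=P(I_1z_1,\dots,I_1z_n).\tag{6}$$

**Theorem 3.**

1. *Let $0\ne g\in\mathcal N$. If $p_{n,j}\preceq g$ for all $j$, then $P(\mathbf z)\preceq g$ for all $\mathbf z\in S^n$.*
2. *If row $n$ is interlacing, then $P(\mathbf z)\preceq P(\mathbf z')$ whenever $z_i\trianglelefteq z_i'$ for all $i$.*

*Proof.* For $z\in S$ we have
$$b+z=\frac{z-x}{1-x}\,a+\frac{1-z}{1-x}\,c,\tag{7}$$
and both coefficients lie in $[0,1]$ for $x<0$. Sums and products of weights are weights. So $P(\mathbf z)$ is a weighted combination of the $p_{n,j}$, and Lemma 1 gives part 1.

For part 2, note first that every $P(\mathbf z)$ lies in $\mathcal N$, by part 1 with $g=p_{n,n}$. We may assume that all $z_i,z_i'$ are nonzero: replace each $z$ by $(1-\varepsilon)z+\varepsilon(1+x)/2$ and let $\varepsilon\to0$.

Let $w$ be a product of $n-k$ factors $b+z$ with $0\ne z\in S$. We claim that the polynomials
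$$f_j=\Phi(wa^{k-j}c^j),\qquad 0\le j\le k,$$
form an interlacing sequence. For $k=n$ this is the hypothesis. Suppose it holds for $w$, and put $\tilde f_j=\Phi(w(b+z)a^{k-1-j}c^j)$. By (7), $\tilde f_j$ is a weighted combination of $f_j$ and $f_{j+1}$. For $i<j$, Lemma 1 gives $\tilde f_i\preceq f_j$ and $\tilde f_i\preceq f_{j+1}$. A second application gives $\tilde f_i\preceq\tilde f_j$. This proves the claim by downward induction on $k$.

For $k=1$ the claim says that $\Phi(wa)\preceq\Phi(wc)$. By (7) and Lemma 1, $\Phi(w(b+z))\preceq\Phi(wc)$. If $z\trianglelefteq z'$ and $z\ne z'$, then
$$b+z'=\frac{z'-x}{z-x}\,(b+z)+\frac{z-z'}{z-x}\,c,$$
and again both coefficients lie in $[0,1]$ for $x<0$. So Lemma 1 gives $\Phi(w(b+z))\preceq\Phi(w(b+z'))$.

Now move from $(1,\dots,1)$ to $\mathbf z$, then to $\mathbf z'$, then to $(x,\dots,x)$, changing one coordinate at a time. This gives a $\preceq$-chain of nonzero polynomials from $p_{n,0}$ to $p_{n,n}$. Since $p_{n,0}\preceq p_{n,n}$, fact (F3) completes the proof. ∎

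To show that rows are interlacing, we use the criterion of [A2], stated here for a general $\Phi$. Put
$$\theta_n=\Phi(\lambda a^n+\mu c^n)=\frac{xp_{n,0}-p_{n,n}}{x-1}.$$
By (5) and (6), $\theta_n=(p_{n,n})^+$, so $I_n\theta_n=\theta_n$.

**Lemma 4.** *If row $n-1$ is interlacing, $\theta_n\in\mathcal N$ and $p_{n-1,0}\preceq\theta_n$, then row $n$ is interlacing.*

*Proof.* Since $c-a=x-1$, we have
$$p_{n,k+1}-p_{n,k}=(x-1)p_{n-1,k}.\tag{8}$$
Also $p_{n,0}-\theta_n=\Phi\big((a^n-c^n)/(a-c)\big)=\sum_ip_{n-1,i}$. Hence
$$p_{n,k}=x\sum_{i<k}p_{n-1,i}+\sum_{i=k}^{n-1}p_{n-1,i}+\theta_n.$$
If $\theta_n=0$, apply (F4). Otherwise (F2) gives $\theta_n\preceq I_np_{n-1,0}=xp_{n-1,n-1}$, and so $p_{n-1,n-1}\preceq\theta_n$. By (F3), the sequence $(p_{n-1,0},\dots,p_{n-1,n-1},\theta_n)$ is interlacing, and (F4) applies to it. ∎

## 4. Cycle weights: proof of Theorem A

Let $\Phi_q$ be the functional with $\ell_m=d_m(x,q)$. Inverting permutations shows that $I_m\ell_m=\ell_m$. Brenti's generating function for $d_m$ (see [AS, §3]) and the exponential formula give
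$$\Phi_q(e^{bt})=\mathcal D^q,\qquad\mathcal D=\frac{1-x}{e^{xt}-xe^t}.\tag{9}$$
Differentiation gives $\partial_t\mathcal D/\mathcal D+1=e^{xt}\mathcal D$ and $\partial_t\mathcal D/\mathcal D+x=xe^t\mathcal D$. Thus
$$(\partial_t+q)\mathcal D^q=qe^{xt}\mathcal D^{q+1},\qquad(\partial_t+qx)\mathcal D^q=qxe^t\mathcal D^{q+1}.$$
Comparing coefficients in $t$, we obtain for every polynomial $f$
$$\begin{aligned}\Phi_q\big((b+q)f(b)\big)&=q\,\Phi_{q+1}\big(f(b+x)\big),\\ \Phi_q\big((b+qx)f(b)\big)&=qx\,\Phi_{q+1}\big(f(b+1)\big).\end{aligned}\tag{10}$$

**Proposition 5.** *Let $q>0$ and $\kappa=\min(1,q)$. Every row of the functional $\Psi_q(f)=\Phi_q(f(b/\kappa))$ is interlacing.*

*Proof.* Rows $0$ and $1$ are $(1)$ and $(1,x)$. For $n\ge2$ we assume that row $n-1$ is interlacing and verify the remaining hypotheses of Lemma 4.

*Case $q\ge1$.* Here $\Psi_q=\Phi_q$. By (10),
$$x\,\Phi_q\big((b+q)a^{n-1}\big)=\Phi_q\big((b+qx)c^{n-1}\big).$$
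Substituting $b+q=a+(q-1)$ and $b+qx=c+(q-1)x$ gives
$$\theta_n=(q-1)\,\lambda\,(p_{n-1,n-1}-p_{n-1,0})=(q-1)\,x\sum_{j=0}^{n-2}p_{n-2,j},$$
where the second equality uses (8). The last expression has nonnegative coefficients. The middle one and Lemma 1 show that $\theta_n/p_{n-1,0}$ is Pick. Hence $\theta_n\in\mathcal N$ and $p_{n-1,0}\preceq\theta_n$.

*Case $q<1$.* Put $u=b+1+qx$ and $v=b+q+x$. By (10), for $m\ge1$,
$$p_{m,0}=q^{1-m}\,\Phi_{q+1}(v^{m-1}),\qquad p_{m,m}=q^{1-m}\,x\,\Phi_{q+1}(u^{m-1}).$$
Since $v-u=(1-q)(x-1)$, it follows that
$$\theta_n=(1-q)\,q^{1-n}\,x\sum_{i=0}^{n-2}\Phi_{q+1}(u^iv^{n-2-i}).$$
By the first case, Theorem 3 applies to $\Phi_{q+1}$. As $1+qx\trianglelefteq q+x$, it gives
$$\Phi_{q+1}(u^iv^{n-2-i})\preceq\Phi_{q+1}(v^{n-2})=q^{n-2}p_{n-1,0}.$$
So $\theta_n/x\preceq p_{n-1,0}$ by (F1), and $p_{n-1,0}\preceq\theta_n$ by (F2). ∎

**Proof of Theorem A.** Put $\beta=q(r-1)/r$ and $s=\beta/\kappa$. By (2),
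$$d_{n,r}(x,q)=r^n\,\Phi_q\big((b+\beta x)^n\big)=(r\kappa)^n\,\Psi_q\big((b+sx)^n\big).$$

*1 ⇒ 2.* We have $\beta\le1$ and $\beta\le q$, so $s\le1$. Since $s\trianglelefteq sx$ in $S$, Proposition 5 and Theorem 3 give
$$\Psi_q\big((b+s)^n\big)\preceq\Psi_q\big((b+sx)^n\big).$$
By (6), this says that $I_nd_{n,r}\preceq d_{n,r}$. Now apply Lemma 2.

*2 ⇒ 3* holds by definition.

*3 ⇒ 1.* By (2) and (5),
$$r^{-n}d_{n,r}^+=\sum_k\binom nk\beta^k\,\frac{x^k-x}{1-x}\,d_{n-k}(x,q).$$
At $x=1$ the fraction equals $1-k$. Since $\sum_nd_n(1,q)t^n/n!=e^{-qt}(1-t)^{-q}$, we get
$$\sum_{n\ge0}r^{-n}\,d_{n,r}^+\big|_{x=1}\,\frac{t^n}{n!}=\frac{(1-\beta t)\,e^{(\beta-q)t}}{(1-t)^q}\qquad(|t|<1).$$
If $\beta>1$, the right side is negative for $1/\beta<t<1$. Then some $d_{n,r}^+$ is negative at $x=1$, which contradicts 3. ∎

## 5. Triangulations: proofs of Theorems B and C

Given $\mathcal F$, let $\Phi_{\mathcal F}$ be the functional with $\ell_m=\ell(\sigma_m^{\mathcal F})$. Inclusion–exclusion and (6) give
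$$\Phi_{\mathcal F}(a^m)=h(\sigma_m^{\mathcal F}),\qquad\Phi_{\mathcal F}(c^m)=h^\circ(\sigma_m^{\mathcal F}).$$
For barycentric subdivision, $\Phi_{\mathcal F}=\Phi_1$ by [St, Proposition 2.4].

For a complex $\Delta$ of dimension $m-1$ put
$$H_\Delta=\sum_{G\in\Delta}c^{|G|}(1-x)^{m-|G|}=\sum_jh_j(\Delta)\,a^{m-j}c^j.$$
The second equality uses $1-x=a-c$. Group the faces of $\Delta^{\mathcal F}$ by the smallest face of $\Delta$ containing them. This gives $h(\Delta^{\mathcal F})=\Phi_{\mathcal F}(H_\Delta)$, which is (3). In particular, $\theta_n=h(\sigma_n^{\mathcal F})-h(\partial\sigma_n^{\mathcal F})$ is the theta polynomial of [A2, AT].

For a triangulation $\Gamma$ of $\sigma_n$ put $W_\Gamma=\sum_{F\subseteq V}(-1)^{n-|F|}H_{\Gamma_F}$. Then
$$\ell_V(\Gamma^{\mathcal F})=\Phi_{\mathcal F}(W_\Gamma).\tag{11}$$
Write $\ell_F(\Gamma_F)=\sum_j\ell_{F,j}x^j$. The identity $h(\Gamma_U)=\sum_{F\subseteq U}\ell_F(\Gamma_F)$ gives
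$$H_{\Gamma_U}=\sum_{F\subseteq U}\sum_j\ell_{F,j}\,a^{|U|-j}c^j.$$
Take the alternating sum over $U$ and use $a-1=b$. We obtain
$$W_\Gamma=\sum_{F\subseteq V}\sum_j\ell_{F,j}\,a^{|F|-j}\,c^j\,b^{n-|F|},\qquad\text{where }\ \ell_{F,j}=\ell_{F,|F|-j}\ge0.\tag{12}$$
Together, (11) and (12) restate [A4, Theorem 3.1].

**Proof of Theorem C.** By (11) and (12), $\ell_V(\Gamma^{\mathcal F})$ is a nonnegative combination of polynomials $P(\mathbf z)$ with $\mathbf z\in\{0,1,x\}^n$.

*Part 1.* We use a theorem of Chudnovsky and Seymour [CS, 3.6]: if all nonnegative combinations of finitely many polynomials with positive leading coefficients are real-rooted, then these polynomials have a common interleaver. So there are numbers $\xi_1\ge\xi_2\ge\cdots$ such that the roots $\alpha_i$ of each $p_{n,j}$ satisfy $\xi_1\ge\alpha_1\ge\xi_2\ge\cdots$. All these roots are nonpositive, so we may take $\xi_1\le0$. Then $g=\prod(x-\xi_i)$ lies in $\mathcal N$, and $p_{n,j}\preceq g$ for all $j$. Theorem 3(1) and (F1) give $\ell_V(\Gamma^{\mathcal F})\preceq g$.

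*Part 2.* Theorem 3(2) gives $h(\sigma_n^{\mathcal F})=P(1,\dots,1)\preceq P(\mathbf z)$, and the first claim follows from (F1).

Next, $\mathcal H^\circ(f)=\Phi_{\mathcal F}(f(c))$ and $\mathcal L(f)=\Phi_{\mathcal F}(f(b))$. So for $f\in\mathcal P_n$, the four polynomials
$$I_n\mathcal H^\circ(f),\qquad\mathcal H^\circ(f),\qquad\mathcal L(f),\qquad I_n\mathcal L(f)$$
are nonnegative combinations of polynomials $P(\mathbf z)$ whose entries lie, respectively, in
$$\{1,1+x\},\qquad\{1+x,x\},\qquad\{1,0\},\qquad\{0,x\}.$$
We have $1\trianglelefteq1+x\trianglelefteq x$ and $1\trianglelefteq0\trianglelefteq x$. Theorem 3(2) and (F1) therefore give the stated interlacing relations. They also give $I_n\mathcal H^\circ(f)\preceq\mathcal H^\circ(f)$ and $\mathcal L(f)\preceq I_n\mathcal L(f)$. Lemma 2 completes the proof. ∎

**Proof of Theorem B.** Expanding (9) as a geometric series gives
$$\Phi_1(f)=(1-x)\sum_{k\ge0}f\big((1-x)k-x\big)\,x^k.\tag{13}$$
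Define
$$T(f)=\Phi_1\big(f(rb+(r-1)x)\big),\qquad T^*(f)=\Phi_1\big(f(rb+r-1)\big).$$
By (13), $T(c^m)=(1-x)^{m+1}\sum_k(rk)^mx^k$. Hence $E_r(\Delta)=T(H_\Delta)$ and $D_r(\Gamma)=T(W_\Gamma)$. By (6) and the symmetry of the coefficients in (12), $I_nD_r(\Gamma)=T^*(W_\Gamma)$.

*Part 1.* By (12), both $T^*(W_\Gamma)$ and $T(W_\Gamma)$ are nonnegative combinations of polynomials $P(\mathbf z)$ for the functional $\Phi_1$. The entries have the form $(r-1+z)/r$ in the first case and $((r-1)x+z')/r$ in the second, with $z,z'\in\{0,1,x\}$. These entries lie in $S$, and since $r\ge2$,
$$\frac{r-1+z}{r}\ \trianglelefteq\ \frac{1+x}2\ \trianglelefteq\ \frac{(r-1)x+z'}{r}.$$
Proposition 5 with $q=1$, Theorem 3 and (F1) give $I_nD_r(\Gamma)\preceq D_r(\Gamma)$. Now apply Lemma 2.

*Part 2.* By (5), $D_r(\Gamma)^+=T^+(W_\Gamma)$, where $T^+=\lambda T^*+\mu T$. We have $T^+(1)=1$, and for $m\ge1$ formula (13) gives
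$$T^+(a^m)=(1-x)^m\sum_{k\ge0}\big((rk+1)^m-(rk)^m\big)x^k.$$
On the other hand,
$$\frac{h(\mathrm{sd}\,\sigma_m)}{(1-x)^m}=\frac{A_m}{(1-x)^m}=\sum_{k\ge0}\big((k+1)^m-k^m\big)x^k.$$
Applying $\mathrm{esd}_r$ to a complex replaces the series $h/(1-x)^m=\sum_k u_kx^k$ by $\sum_k u_{rk}x^k$; see [AS, §7]. So $T^+(a^m)=h(\mathrm{esd}_r\,\mathrm{sd}\,\sigma_m)$. For $r=2$ this also equals $h(K(\sigma_m))$, by [AS, Proposition 6.1 and §7]. Thus $T^+=\Phi_{\mathcal F}$ for these uniform triangulations, and (11) gives the claim.

*Part 3.* Let $r=2$. Then $T(b^m)=d_m^B$ by (2). So (1) says that
$$T(f)=\sum_m\frac{g_m}{m!}\,\Phi_1(\partial_b^mf)$$
when $f$ is a power of $b$, and hence for every $f$. For a pure complex $\Delta$, the definition of $H_\Delta$ gives
$$\frac1{m!}\,\partial_b^mH_\Delta=\sum_{G\in\Delta,\ |G|=m}H_{\mathrm{link}_\Delta G}.$$
Therefore $\Phi_1(\partial_b^mW_\Gamma)/m!=\sum_{|G|=m}d(\Gamma,G)$, and the formula follows. Since $T^+(b^m)=(d_m^B)^+$, the same argument applied to the terms with $k$ even gives $D_2(\Gamma)^+$. ∎

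**Example.** Let $\Gamma$ be a segment with one interior vertex. Then $W_\Gamma=b^2+ac$, and $D_2(\Gamma)=10x+3x^2$ has parts $7x$ and $3x+3x^2$. Correspondingly, $K(\Gamma)$ has seven interior vertices.

## 6. The antiprism triangulation: proof of Theorem D

The antiprism triangulation is the uniform triangulation constructed face by face as follows [ABJ, §§3–4]. Suppose the boundary of $2^V$ has been triangulated. Add a new vertex $u_v$ for each $v\in V$. The interior faces of $\mathrm{sd}_{\mathcal A}(2^V)$ are the sets
$$\{u_v:v\in J\}\cup G,\qquad\varnothing\ne J\subseteq V,\quad G\in\mathrm{sd}_{\mathcal A}(2^{V\setminus J}).$$

Let $\Phi$ be the corresponding functional. Counting interior faces, as in [ABJ, §3], gives
$$p_{m,m}=\sum_{k=1}^m\binom mkx^k\,p_{m-k,0}\qquad(m\ge1).$$
Since $p_{i,0}(0)=1$ for all $i$, the lowest term of $p_{m,m}$ is $mx$. Hence $\deg p_{m,0}=m-1$. Put $y=b+1+x$, and note that $y=a+x=\mu a+\lambda c$. The recurrence becomes
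$$\Phi(a^m)+\Phi(c^m)=\Phi(y^m)\qquad(m\ge1).\tag{14}$$
Consequently, for $n\ge1$,
$$\theta_n=\Phi(y^n-\mu a^n-\lambda c^n)=\sum_k\binom nk\ell_{n-k}\Big((1+x)^k-\sum_{i=0}^kx^i\Big).\tag{15}$$
So $\theta_n$ has nonnegative coefficients and degree at most $n-1$.

Rows $0$ and $1$ are $(1)$ and $(1,x)$. Let $m\ge1$, assume that rows $m-1$ and $m$ are interlacing, and put $g=p_{m,0}$. By Lemma 4, it suffices to show that $\theta_{m+1}/g$ is Pick.

By (15), the polynomial part of $\theta_{m+1}/g$ has the form $ux+v$ with $u\ge0$. Fix a root $\xi$ of $g$. Since $g(0)=1$, we have $\xi<0$. Write
$$\rho(f)=\lim_{x\to\xi}\frac{(\xi-x)f}{g}.$$
In view of (4), it remains to prove that $\rho(\theta_{m+1})$ is finite and nonnegative.

**Step 1: two identities.** For $0\le j\le m$ put
$$M_j=a^{m-j}c^j,\qquad\pi_j=\binom mj\lambda^j\mu^{m-j},\qquad\omega_j=\lambda\sum_{i<j}\pi_i-\mu\sum_{i>j}\pi_i.$$
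Then $\sum_j\pi_j=1$ and $\sum_j\omega_j=\sum_i\pi_i(\lambda m-i)=0$. Since $y^m=\sum_j\pi_jM_j$, equation (14) reads
$$p_{m,0}+p_{m,m}=\sum_j\pi_j\,p_{m,j}.\tag{16}$$
From $aM_{j+1}=cM_j$ we obtain, by telescoping,
$$aM_i-a^{m+1}=-(1-x)\sum_{j<i}M_j,\qquad cM_i-c^{m+1}=(1-x)\sum_{j>i}M_j.$$
Multiply these by $\mu\pi_i$ and $\lambda\pi_i$, respectively, add them, sum over $i$ and apply $\Phi$. By (15), the result is
$$\theta_{m+1}=(1-x)\sum_j\omega_j\,p_{m,j}.\tag{17}$$

**Step 2: the residues are unimodal.** Put $t_j=\rho(p_{m,j})$. Row $m$ is interlacing, so each $t_j$ is finite and nonnegative. Also $t_0=0$. By (8),
$$t_{j+1}-t_j=(\xi-1)\,\rho(p_{m-1,j}).$$

Let $s$ be the multiplicity of $\xi$ as a root of $g$. Then $(x-\xi)^{s-1}$ divides every $p_{m,j}$, and by (8) it divides every $p_{m-1,j}$. The quotients $f_j=p_{m-1,j}/(x-\xi)^{s-1}$ form an interlacing sequence. Moreover $t_{j+1}-t_j=Cf_j(\xi)$, for a constant $C\neq0$ independent of $j$.

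Let $\nu_j$ be the number of roots of $f_j$ greater than $\xi$, counted with multiplicity. Interlacing gives
$$\nu_0\le\nu_1\le\dots\le\nu_{m-1}\le\nu_0+1.$$
Each nonzero $f_j(\xi)$ has sign $(-1)^{\nu_j}$. So the differences $t_{j+1}-t_j$ change sign at most once, ignoring zeros. The first nonzero difference, if there is one, is positive, because $t_0=0\le t_j$. Thus $(t_j)$ weakly increases and then weakly decreases.

Let $k$ be the least index with $t_k\ge t_m$. It follows that
$$t_j-t_m\le0\quad\text{for }j<k,\qquad t_j-t_m\ge0\quad\text{for }j\ge k.\tag{18}$$

**Step 3: the sign of the residue.** From now on evaluate $\lambda,\mu,\pi_j,\omega_j$ at $\xi$. Then $0<\lambda,\mu<1$, so $(\pi_j)$ is a positive log-concave sequence. Set $\pi_i=0$ for $i\notin[0,m]$. For each $i\ge1$, the ratio $\pi_{j-i}/\pi_j$ is nondecreasing in $j$ and $\pi_{j+i}/\pi_j$ is nonincreasing in $j$. Hence
$$\tau_j:=\frac{\omega_j}{\pi_j}=\lambda\sum_{i\ge1}\frac{\pi_{j-i}}{\pi_j}-\mu\sum_{i\ge1}\frac{\pi_{j+i}}{\pi_j}$$
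is nondecreasing in $j$.

Applying $\rho$ to (16) gives $\sum_j\pi_j(t_j-t_m)=0$. Apply $\rho$ to (17), and use this relation together with $\sum_j\omega_j=0$:
$$\frac{\rho(\theta_{m+1})}{1-\xi}=\sum_j\omega_j(t_j-t_m)=\sum_j\pi_j\,(\tau_j-\tau_k)(t_j-t_m).$$
By (18), every term of the last sum is nonnegative.

Thus $\theta_{m+1}/g$ is Pick, so $\theta_{m+1}\in\mathcal N$ and $p_{m,0}\preceq\theta_{m+1}$. This is the interlacing relation conjectured in [ABJ, §5]. By Lemma 4, row $m+1$ is interlacing, which completes the induction.

The statement about $h(\mathrm{sd}_{\mathcal A}\Delta)$ now follows from (3) and (F1). The statement about $\ell_V(\mathrm{sd}_{\mathcal A}\Gamma)$ follows from Theorem C. ∎
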